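# Global convergence of the semismooth Newton method for mappings into vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weigl and Schiela proved local superlinear convergence of Newton's method for Newton-differentiable mappings from a Banach manifold into a vector bundle. We prove global versions of this theorem, using only damped Newton steps. If convex combinations of nearby inverse derivatives are nonsingular, a zero can be reached from every starting point. In finite dimensions, coherent orientation suffices for convergence from almost every starting point, provided the step length is capped. The final convergence is superlinear. For maps of $\mathbb R^n$ with uniformly invertible B-Jacobians, coherent orientation is also necessary for convergence with every right-hand side.

## 1. Previous results and what is new

Let $F:\mathcal X\to\mathcal E$ map a manifold into a vector bundle with connection map $Q$, and let $R$ be a retraction. The damped Newton method is

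$$
x_{k+1}=R_{x_k}(\alpha_kN(x_k)),\qquad N(x)=-A(x)^{-1}F(x),\qquad A(x)=Q_{F(x)}F'(x), \tag{1}
$$

with $\alpha_k\in(0,1]$.

Weigl and Schiela [1, §5.3] prove that the full-step method converges superlinearly near a zero $x_*$, provided $F'$ is a Newton derivative at $x_*$ and $A^{-1}$ is uniformly bounded. This extends the local theorems in linear spaces [2] and on Riemannian manifolds [3]. They also propose an affine covariant damping strategy. For it they prove that the inner loop terminates at points of strict differentiability, but they give no global convergence theorem.

The best nonlocal results known to me are of four kinds.

* **Smooth problems.** Damped Newton methods converge globally for $C^1$ vector fields under nonsingularity assumptions [4]. Potschka's backward step control [5] converges globally in infinite dimensions, assuming among other things that $N$ is Lipschitz. Smale's global Newton method [6] treats almost every starting point on the boundary of a suitable domain.
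* **Semilocal theorems.** These restrict the starting point or require a uniformly small linearization error. See [2], [7] for smooth sections, and [8] for recent semismooth\* work.
* **Nonsmooth problems with extra structure.** These assume a $C^1$ merit function ([9], and [10] on manifolds), a contraction [11], an objective function [12], or a second globally convergent method [13].
* **Methods with nonlinear subproblems.** Path-following [14] and path-search [15] methods invert a piecewise linear map or another nonsmooth model. The method of [16] works locally for open piecewise smooth maps and also solves piecewise linear models.

We use none of this structure. The field $N$ may be discontinuous, and it need not be a descent direction for $\|F\|$. Theorems A and B replace the neighbourhood of a given zero in [1] by every, or almost every, starting point, and they prove that a zero exists. Theorem C gives a converse. To my knowledge, these convergence results are new even in $\mathbb R^n$.

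Compared with [1], we assume Newton differentiability at all points, completeness, a metric connection, and a regularity or orientation condition. Theorem C and Section 8 show that the last two assumptions cannot be omitted.

## 2. Setting and results

Let $\mathcal X$ be a connected $C^1$ Banach manifold with a continuous norm on $T\mathcal X$, as in [1, §5.1]. Assume that its length distance $d$ is a complete metric inducing the topology. In a chart, as $x,x'\to z$,

$$\|\cdot\|_x=(1+o(1))\|\cdot\|_z,\qquad d(x,x')=(1+o(1))\|x-x'\|_z .$$

We write $|\cdot|$ for chart norms. The only property of $R:T\mathcal X\to\mathcal X$ that we need holds for every $C^1$ retraction:

$$
R_x(u)=x+u+o(|u|)\quad\text{as }(x,u)\to(z,0). \tag{2}
$$

Let $\mathcal E\to\mathcal Y$ be a $C^1$ Banach vector bundle with a linear connection. In bundle charts,

$$Q_{(y,v)}(\dot y,\dot v)=\dot v+\Gamma(y)(\dot y,v),$$

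where $\Gamma$ is continuous in operator norm. We assume that the connection is *metric*: the fibres carry compatible Banach norms that are preserved by parallel transport. Examples are maps into a fixed Banach space and the Levi-Civita connection.

Let $F:\mathcal X\to\mathcal E$ be locally Lipschitz, written $F=(y,f)$ in charts. Put $\varphi(x)=\|F(x)\|$. Fix $\Lambda<\infty$ and a connected component $\Omega$ of $\{\varphi<\Lambda\}$, and let $\Omega_0=\{x\in\Omega:\varphi(x)>0\}$. Our standing hypotheses are the following.

**(H1)** The field of linear maps $F'(x):T_x\mathcal X\to T_{F(x)}\mathcal E$ is locally bounded. At every $z\in\Omega$, in charts,
$$F(x)-F(z)-F'(x)(x-z)=o(|x-z|)\quad\text{as }x\to z.$$

**(H2)** For $x\in\Omega$, the map $A(x)$ is invertible and $\|A(x)^{-1}\|\le\beta$.

If these hold on all of $\mathcal X$, the results below apply to every $\Lambda$ and every component.

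A *run* is a finite sequence $x_0,\dots,x_m$ satisfying (1), with $x_0,\dots,x_{m-1}\in\Omega$. Its *duration* is $\sum\alpha_k$. Its *length* and *mesh* are the sum and the maximum of the step lengths $\alpha_k\|N(x_k)\|$.

The first lemma is the local theorem of [1], with damping allowed.

**Lemma 1.** Every zero $x_*\in\Omega$ has an open neighbourhood in $\Omega$, called a *trap*, which no step (1) can leave. Inside it, $x_k\to x_*$ whenever $\sum\alpha_k=\infty$. Full steps converge Q-superlinearly, and each full step at least halves $\|N\|$.

Fix a trap for each zero, and let $\mathcal T$ be their union.

**Definition.** A point is *good* if it has a neighbourhood $V\subset\Omega$ and numbers $h_0,T>0$ with this property: every run starting in $V$ with mesh at most $h_0$ lies in $\Omega$, and it ends in $\mathcal T$ if its duration is at least $T$.

Thus, from a good point, every iteration (1) with step lengths at most $h_0$ and $\sum\alpha_k=\infty$ converges to a zero. In particular, consider the *capped Newton method*

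$$
\alpha_k=\min\{1,\;h/\|N(x_k)\|\},\qquad 0<h\le h_0. \tag{3}
$$

Since $\|N\|\le\beta\Lambda$, it reaches a trap in $O(1/h)$ steps. It eventually takes only full steps and converges Q-superlinearly. Rule (3) is affine covariant: it uses no fibre norm and no vector transport.

**Definition.** A point $z\in\Omega_0$ is *regular* if, in charts, there are a neighbourhood $U$ of $z$ and $\kappa>0$ such that

$$
|Bv|\ge\kappa|v|\qquad\text{for all }v\text{ and all }B\in\operatorname{conv}\{A(x)^{-1}:x\in U\}. \tag{4}
$$

A change of charts multiplies $A(x)^{-1}$ on both sides by norm-continuous invertible factors, so regularity does not depend on the charts.

Regularity holds if $A$ is continuous at $z$. It also holds if $A(x)$ maps the model space to its dual and $\langle A(x)u,u\rangle\ge\mu|u|^2$ near $z$, with $\mu>0$. Indeed, then $\langle v,A(x)^{-1}v\rangle\ge\mu'|v|^2$ for some $\mu'>0$, and this inequality survives convex combinations. No symmetry is required, and the jumps of $A$ may be arbitrarily large.

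Let $\chi$ be the Hausdorff measure of noncompactness. One statement uses the following condition.

**(C)** Each point of $\Omega_0$ has a bounded chart neighbourhood $U$ and a constant $L$ such that $\chi(N(S))\le L\chi(S)$ for all $S\subset U$, and $R_x(u)-x-u=o(|u|)$ uniformly for $x\in U$.

Condition (C) is automatic in finite dimensions. It also holds if $R$ is $C^2$ and $N$ is locally the sum of a Lipschitz map and a map with relatively compact range. An example is $F=I+KG$ on a Banach space, with $K$ compact and linear and $G'$ locally bounded, since then $N=-F-KG'N$.

**Theorem A (every starting point).** Suppose that all points of $\Omega_0$ are regular.

1. From every $x_0\in\Omega$ there is a run that ends in $\mathcal T$ and has all damping factors in $\{1,\frac12,\frac14,\dots\}$. In particular, $F$ has a zero in $\Omega$.
2. If (C) holds, every point of $\Omega$ is good.

**Theorem B (almost every starting point).** Let $\mathcal X$ and $\mathcal E$ be finite-dimensional, and let $\Gamma$ be locally Lipschitz. Suppose that $A$ is *coherently oriented*, meaning that the sign of $\det A$ is locally constant in charts. Then the good points form an open subset of $\Omega$ whose complement in $\Omega$ has measure zero.

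Write $\partial_BF(x)$ for the set of limits of classical Jacobians $DF(x_i)$ as $x_i\to x$.

**Theorem C (characterization).** Let $F:\mathbb R^n\to\mathbb R^n$ be locally Lipschitz. Let $A(x)\in\partial_BF(x)$ be a Newton derivative at every point, with $|A(x)^{-1}|\le\beta$. For the equations $F(x)=b$, with additive updates, the following are equivalent.

* (a) $\det A$ has constant sign.
* (b) For every $b$ and almost every $x_0$, method (3) converges Q-superlinearly to a solution for all sufficiently small $h$.
* (c) For a dense set of pairs $(x_0,b)$, some choice of factors $\alpha_k\in(0,1]$ gives convergence to a solution.
* (d) $F$ is an open map.

The link between orientation and openness is classical. The new content is their equivalence with (b) and (c): if any damping rule works for a dense set of data, then (3) works almost everywhere.

The threshold $h_0$ is not explicit, but an algorithm need not know it.

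**Corollary D.** Let (H1) and (H2) hold on all of $\mathcal X$, and suppose $d(x,R_xu)\le L_R\|u\|$ for a constant $L_R$. In stage $j=1,2,\dots$, start at $x_0$ and take $j2^j$ steps with $\alpha=2^{-j}$. Then take full steps as long as each at least halves $\|N\|$. At the first failure, begin stage $j+1$.

If $x_0$ is good, some stage never ends, and its iterates converge Q-superlinearly to a zero. Under the hypothesis of Theorem A, without (C), the same holds for every $x_0\in\Omega$ if the damped parts of the stages enumerate all finite sequences of powers of $\frac12$.

This last enumeration is an exhaustive search, and no efficiency is claimed for it.

## 3. Local estimates

**Proof of Lemma 1.** Use a chart with $x_*=0$ and $|\cdot|=\|\cdot\|_{x_*}$. Since $f(0)=0$ and $F$ is Lipschitz,
$$Q_{F(x)}(F(x)-F(0))=f(x)+O(|x|^2).$$
By (H1), the left side is $A(x)x+o(|x|)$. Hence $N(x)=-x+o(|x|)$. By (2), uniformly in $\alpha\in(0,1]$,
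$$R_x(\alpha N(x))=(1-\alpha)x+\alpha\,o(|x|).$$
On a small ball this has norm at most $(1-\alpha/2)|x|$, and for $\alpha=1$ it is $o(|x|)$. Both $\|N(x)\|$ and $d(x,x_*)$ equal $(1+o(1))|x|$, so all assertions follow. ∎

We record three elementary facts.

**The fibre norm.** Let $e=(y,v)$ and $e'=(y',v')$ tend to $e_0$ in a bundle chart. Parallel transport solves $\dot v=-\Gamma(y)(\dot y,v)$. Along the segment from $y'$ to $y$, it therefore carries $v'$ to $v+Q_{e_0}(e'-e)+o(|e'-e|)$. Since the connection is metric,

$$
\|v'\|_{y'}=\|v+Q_{e_0}(e'-e)\|_y+o(|e'-e|). \tag{5}
$$

The transport operator is $I+O(|y-y'|)$. So nearby fibre norms are uniformly equivalent, and $\varphi$ is locally Lipschitz. In particular, $\Omega$ is open and contains each of its limit points at which $\varphi<\Lambda$.

**Short runs.** Fix $z\in\Omega_0$ and charts. Both $A$ and $A^{-1}$ are bounded near $z$, and $f(z)\ne0$. By (2), there is a constant $M$ with the following property. Every sufficiently small ball $U$ about $z$ contains a concentric ball $V$, and admits a number $T_0\in(0,1)$, such that all runs starting in $V$ with duration at most $T_0$ stay in $U$ and satisfy

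$$
|x_{k+1}-x_k|\le M\alpha_k,\qquad d(x_k,x_{k+1})\le2\alpha_k\|N(x_k)\|. \tag{6}
$$

Moreover, $M^{-1}\le\|N\|\le M$ on $U$.

**Sets of uniform Newton differentiability.** In a fixed chart domain contained in $\Omega$, let $S(\varepsilon,r)$ be the set of points $p$ such that

$$
|F(x)-F(p)-F'(x)(x-p)|\le\varepsilon|x-p| \tag{7}
$$

for all $x$ in the domain with $|x-p|<r$. This set is relatively closed, because $F'$ is evaluated at $x$ and not at $p$. For fixed $\varepsilon$, the sets $S(\varepsilon,1/i)$, $i\in\mathbb N$, cover the domain by (H1).

The next lemma is the main estimate. A single step may increase the residual. Between two points satisfying (7), however, these errors cancel.

**Lemma 2 (two-point estimate).** Let $z\in\Omega_0$ be regular, and fix charts. There is a constant $C$ such that, for each $\varepsilon\in(0,1)$, the ball $V$ and the number $T_0$ above can be chosen with the following property.

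Let $x_0,\dots,x_m$ be a run starting in $V$ with duration $T\le T_0$. Let $a,b\in V$, and suppose that (7) holds for $p\in\{a,b\}$ and all $x=x_k$. Put $\delta=|x_0-a|+|x_m-b|$. Then

$$
|Q_{F(z)}(F(x_m)-F(x_0))+Tf(z)|\le C(\varepsilon T+\delta), \tag{8}
$$
$$
|\varphi(x_m)-\varphi(x_0)+T\varphi(z)|\le C(\varepsilon T+\delta). \tag{9}
$$

*Proof.* All implied constants are independent of $\varepsilon$ and of the run. Choose $U$ and $T_0$ so small that $Q_{F(\cdot)}$, $f$ and $\varphi$ oscillate by at most $\varepsilon$ on $U$, and that the relative errors in (2) and (5) are at most $\varepsilon$ for the points and steps involved. We may assume $T>0$.

By (6), both $|b-a|$ and $|x_k-a|+|x_k-b|$ are at most $MT+\delta$. Subtracting the two instances of (7) gives
$$F(b)-F(a)=F'(x_k)(b-a)+O(\varepsilon(T+\delta)).$$
Put $w=Q_{F(z)}(F(b)-F(a))$ and apply $A(x_k)^{-1}Q_{F(x_k)}$. For every $k$ we obtain
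$$A(x_k)^{-1}w=b-a+O(\varepsilon(T+\delta)).$$
Now average over $k$. With $B=\sum_k(\alpha_k/T)A(x_k)^{-1}$,
$$Bw=x_m-x_0+O(\varepsilon T+\delta).$$
On the other hand, summing the steps (1) and using (2) gives
$$x_m-x_0=-TBf(z)+O(\varepsilon T).$$
Hence $B(w+Tf(z))=O(\varepsilon T+\delta)$. By (4), the same bound holds for $w+Tf(z)$. Since $F$ is Lipschitz, (8) follows.

By (8),
$$f(x_0)+Q_{F(z)}(F(x_m)-F(x_0))=(1-T)f(x_0)+O(\varepsilon T+\delta).$$
So (5) gives $\varphi(x_m)=(1-T)\varphi(x_0)+O(\varepsilon T+\delta)$, which implies (9). ∎

## 4. Proof of Theorem A(1)

Baire's theorem takes the place of compactness, in a manner familiar from the theory of the Denjoy integral.

In this section we consider only runs that lie in $\Omega_0$, use powers of $\frac12$ as damping factors, and satisfy $d(x_k,x_{k+1})\le2\alpha_k\|N(x_k)\|$. The *cost* of such a run is
$$\varphi(x_m)-\varphi(x_0)+\frac{\text{length}}{2\beta}.$$
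Cost is additive under concatenation. A run is *$\eta$-cheap* if all its initial segments have cost at most $\eta$.

For $x\in\Omega_0$, let $\rho(x)$ be the supremum of the numbers $\ell\in[0,1]$ such that, for every $\eta>0$, there is an $\eta$-cheap run from $x$ of length at least $\ell$. Let $P\subset\Omega_0$ be the open set of points near which $\rho$ has a positive lower bound.

**Step 1.** *For every $x\in\Omega_0$ and $\eta>0$, some point $u\in\mathcal X\setminus P$ is a limit of endpoints of $\eta$-cheap runs from $x$.*

Set $u_0=x$. As long as $u_i\in P$, append an $\eta2^{-i-1}$-cheap run of length at least $\rho(u_i)/2$, and call its endpoint $u_{i+1}$. All the concatenations are $\eta$-cheap. If some $u_i\notin P$, we are done.

Otherwise, since $\varphi\ge0$, the total length is at most $2\beta(\varphi(x)+\eta)$. By completeness, $u_i$ converges to a point $u$. Also $\rho(u_i)\to0$, so $u\notin P$.

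**Step 2.** *$P=\Omega_0$.*

Suppose that $K=\Omega_0\setminus P$ contains a point $z_0$. Apply Lemma 2 at $z_0$, with $C\varepsilon\le\varphi(z_0)/4$. Shrink $V$ so that on $V$ we have $\varphi\le\frac32\varphi(z_0)$ and $d$ is comparable to the chart distance.

The nonempty set $K\cap V$ is relatively closed in $V$, hence a Baire space. It is covered by the closed sets $S(\varepsilon,1/i)$. So there are $z\in K\cap V$, $r>0$, and a ball $V'\subset V$ about $z$ of diameter less than $r$, such that
$$K\cap V'\subset S(\varepsilon,r).$$
Choose $\ell\in(0,1)$ with $M\ell\le T_0$ and $\{x:d(x,z)<4\ell\}\subset V'$. We claim that $\rho(x)\ge\ell$ whenever $d(x,z)<\ell$. This contradicts $z\in K$.

Fix such an $x$, numbers $\eta>0$ and $\zeta\in(0,\ell)$, and a power $\alpha\le T_0$ of $\frac12$. Starting at $x$, alternate two operations:

* Use Step 1 to append an $\eta$-cheap run that ends within distance $\zeta$ of $\mathcal X\setminus P$.
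* Take one step with factor $\alpha$, called a *forced step*.

Cut the run off as soon as its length reaches or exceeds $\ell$. Before that moment, all its points are within $3\ell$ of $z$. Hence each forced step starts within $\zeta$ of $K\cap V'$, and by (6) it is a step of the permitted kind. Each forced step adds length at least $\alpha/M$, so the construction terminates.

Consider the part of the run between the starting points of any two forced steps. Its duration $T$ is at most $M\ell\le T_0$, and its length is at most $\frac32\beta\varphi(z_0)T$. Lemma 2 applies with $a,b\in K\cap V'$ and $\delta=O(\zeta)$. The cost of this part is therefore at most
$$-T\varphi(z_0)+C\varepsilon T+O(\zeta)+\tfrac34T\varphi(z_0)\le O(\zeta).$$

An initial segment with no forced step has cost at most $\eta$. Any other initial segment splits into four parts:

1. the first cheap run;
2. the part from the start of its first forced step to the start of its last one;
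3. that last forced step;
4. an initial segment of a cheap run.

Its cost is thus at most $2\eta+O(\zeta)+O(\alpha)$, regardless of the number of forced steps. This bound can be made arbitrarily small, which proves the claim.

**Step 3.** If $x_0$ is a zero, there is nothing to prove. Otherwise apply Step 1 with $\eta<\Lambda-\varphi(x_0)$. The point $u$ is a limit point of $\Omega$ with $\varphi(u)<\Lambda$, so $u\in\Omega$. By Step 2 it is a zero. Runs from $x_0$ end arbitrarily close to $u$, and hence in its trap. ∎

## 5. Newton paths and the proof of Theorem A(2)

A *Newton path* is a curve $\gamma$ in $\Omega_0$ such that, for $s\le t$,

$$
\varphi(\gamma(t))=e^{s-t}\varphi(\gamma(s)),\qquad d(\gamma(s),\gamma(t))\le2\beta\big(\varphi(\gamma(s))-\varphi(\gamma(t))\big), \tag{10}
$$

and such that, at almost every $t$ where $F\circ\gamma$ is differentiable,

$$
Q_{F(\gamma(t))}(F\circ\gamma)'(t)=-F(\gamma(t)). \tag{11}
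$$

This is a nonsmooth version of the differential Newton path of [1]. Working almost everywhere along curves is in the spirit of conservative calculus [17].

Call a sequence of runs *fine* if the meshes tend to zero and, for every $T$, all but finitely many of the runs either have duration at least $T$ or end outside $\Omega$. We view the $j$-th run as a step function $x^j(t)$, which takes the value $x_k^j$ for a time $\alpha_k^j$.

In Lemmas 3 and 4, assume (C), and let $W\subset\Omega_0$ be an open set of regular points.

**Lemma 3.** Every $z\in W$ has a neighbourhood $V$ and a number $\tau>0$ with the following property. Any fine sequence of runs whose starting points converge to a point of $V$ has a subsequence that converges uniformly on $[0,\tau]$ to a Newton path in $W$.

*Proof.* Choose $U,V,T_0$ as in (6), with the closed ball $\overline U$ inside $W$ and inside a neighbourhood given by (C). Take $\tau<T_0/2$ with $L\tau<1$. Since $\|N\|\ge1/M$ on $U$, the damping factors used there tend to zero uniformly. After discarding finitely many runs, all are defined and lie in $U$ on $[0,\tau]$.

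We use the standard noncompactness argument for Euler polygons. Let $S$ be the set of all $x^j(t)$ with $t\le\tau$. By the uniform retraction estimate in (C), the distance from $x^j(t)$ to
$$x_0^j+\tau\operatorname{conv}(N(S)\cup\{0\})$$
tends to zero uniformly in $t$. Each run is finite, and the starting points converge. Therefore
$$\chi(S)\le\tau\chi(N(S))\le\tau L\chi(S),$$
so $S$ is relatively compact. Also $|x^j(t)-x^j(s)|\le M|t-s|+o(1)$. By the Arzelà–Ascoli argument, a subsequence converges uniformly to a Lipschitz curve $\gamma$ in $\overline U$.

For positive rational $\varepsilon,r$, the set $\{t:\gamma(t)\in S(\varepsilon,r)\}$ has only countably many isolated points. Let $t$ lie outside the countable union of these sets of isolated points.

Given a rational $\varepsilon\in(0,1)$, choose a rational $r$ with $\gamma(t)\in S(\varepsilon,r)$. There are times $s\ne t$, arbitrarily close to $t$, with $\gamma(s)\in S(\varepsilon,r)$. Apply Lemma 2 at $\gamma(t)$ to the parts of the runs between times $s$ and $t$, with $\{a,b\}=\{\gamma(s),\gamma(t)\}$. Letting $j\to\infty$ gives

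$$
\left|Q_{F(\gamma(t))}\frac{F(\gamma(s))-F(\gamma(t))}{s-t}+f(\gamma(t))\right|\le C\varepsilon,
$$
$$
\left|\frac{\varphi(\gamma(s))-\varphi(\gamma(t))}{s-t}+\varphi(\gamma(t))\right|\le C\varepsilon .
$$

Here $C$ depends on $t$ but not on $\varepsilon$. This proves (11). It also shows that the real Lipschitz function $\varphi\circ\gamma$ has derivative $-\varphi\circ\gamma$ almost everywhere, which is the first part of (10).

Finally, (6) and $\|N\|\le\beta\varphi$ give $d(\gamma(s),\gamma(t))\le2\beta\int_s^t\varphi\circ\gamma$. This is the second part of (10). ∎

**Lemma 4.** If $x\in W$ is not good, there is a Newton path $\gamma:[0,\omega)\to W$ from $x$, with $\omega<\infty$, that converges to a point of $\Omega_0\setminus W$.

*Proof.* For each large $j$ there is a run that starts within $1/j$ of $x$, has mesh at most $1/j$, and either ends outside $\Omega$, or has duration at least $j$ and ends outside $\mathcal T$. These runs form a fine sequence. None of them meets $\mathcal T$, because traps cannot be left.

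For $u\in W$, let $\tau(u)$ be half the supremum of the times $\tau\le1$ for which the conclusion of Lemma 3 holds on some neighbourhood of $u$. The function $\tau$ has a positive lower bound near each point of $W$.

Apply Lemma 3 at $u_0=x$ for time $\tau(u_0)$, and let $u_1$ be the endpoint of the limit path. The remaining tails of the selected runs form a fine sequence whose starting points tend to $u_1$. Repeat at $u_1$, and so on. Concatenation gives a Newton path $\gamma$ in $W$ on $[0,\omega)$, where $\omega=\sum_i\tau(u_i)$. Each of its points is a limit of points of the runs, so it avoids the open set $\mathcal T$.

By (10) and completeness, $\gamma$ converges to a point $u\in\Omega$ with $\varphi(u)=e^{-\omega}\varphi(x)$. If $\omega=\infty$, then $u$ is a zero and $\gamma$ enters $\mathcal T$, which is impossible. Hence $\omega<\infty$ and $u\in\Omega_0$. Since $\tau(u_i)\to0$, we have $u\notin W$. ∎

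Taking $W=\Omega_0$ proves Theorem A(2).

## 6. Proof of Theorem B

Let $n=\dim\mathcal X$. We show that regularity can fail only on a set of codimension two, and that almost every Newton path avoids this set.

Let $J(z)$ be the set of limits of $A(x_i)$ as $x_i\to z$, where $x_i=z$ is allowed. The map $J$ is upper semicontinuous with compact values. The elements of $J(z)$ have inverses of norm at most $\beta$, and their determinants have one sign. Put
$$\Sigma_2=\{z\in\Omega:\operatorname{rank}(A_1-A_2)\ge2\text{ for some }A_1,A_2\in J(z)\}.$$

**Lemma 5.** If $n=1$, then $\Sigma_2$ is empty. Otherwise it is covered, in charts, by countably many Lipschitz images of subsets of $\mathbb R^{n-2}$. In particular, $\mathcal H^{n-1}(\Sigma_2)=0$.

This complements the almost-everywhere strict differentiability of semismooth maps [18]. The proof adapts the classical cone argument for singular sets of convex functions.

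*Proof.* The case $n=1$ is trivial. By (H1),
$$Q_{F(x)}(F(x)-F(z))-A(x)(x-z)=o(|x-z|).$$
The first term is continuous in $x$. Passing to limits, the estimate remains true, uniformly, when $A(x)$ is replaced by any element of $J(x)$. Thus

$$
\sup_{A_1,A_2\in J(x)}|(A_1-A_2)(x-z)|=o(|x-z|)\quad\text{as }x\to z. \tag{12}
$$

Use Euclidean chart norms. For a rational matrix $D$ with second largest singular value $\sigma>0$, let $S_D$ be the set of $x$ such that $|A_1-A_2-D|\le\sigma/4$ for some $A_1,A_2\in J(x)$. These countably many sets cover $\Sigma_2$ in the chart.

Let $\Pi$ be the orthogonal projection onto the span of the two leading right singular vectors of $D$. By (12), for every $z\in S_D$ there is $i\in\mathbb N$ such that
$$\sigma|\Pi(x-z)|\le|D(x-z)|\le\tfrac\sigma2|x-z|\qquad\text{for }x\in S_D,\ |x-z|<1/i .$$
Split $S_D$ according to $i$, and then into countably many pieces of diameter less than $1/i$. On each piece, $|x-z|\le2|(I-\Pi)(x-z)|$. So each piece is a Lipschitz image of a subset of $\ker\Pi\cong\mathbb R^{n-2}$. ∎

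Let $W$ be the set of $z\in\Omega_0$ such that

* every element of $\operatorname{conv}(J(z)^{-1})$ is invertible, and
* every element of $\operatorname{conv}J(z)$ has an inverse of norm less than $2\beta$.

By compactness and upper semicontinuity, $W$ is open and its points are regular. Put $\Sigma=\Omega_0\setminus W$.

**Lemma 6.** $\Sigma\subset\Sigma_2$.

*Proof.* Let $z\in\Omega_0\setminus\Sigma_2$ and $A_0,\dots,A_m\in J(z)$. Each $2\times2$ minor is a quadratic form that vanishes on all differences $A_i-A_j$. By polarization, it vanishes on the span of the matrices $A_i-A_0$. Every matrix in that span therefore has rank at most one.

Minors are affine along rank-one lines. Hence the determinant and the adjugate are affine on the convex hull of the $A_i$. Since the determinants have one sign, Cramer's rule gives, for convex weights $\lambda_i$,
$$\Big(\sum_i\lambda_iA_i\Big)^{-1}=\sum_i\mu_iA_i^{-1},\qquad \mu_i=\frac{\lambda_i\det A_i}{\sum_j\lambda_j\det A_j}.$$
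The map $\lambda\mapsto\mu$ is a bijection of the simplex. Thus $(\operatorname{conv}J(z))^{-1}=\operatorname{conv}(J(z)^{-1})$. All these inverses have norm at most $\beta$, so $z\in W$. ∎

Cover $\Omega_0$ by countably many coordinate balls $U$, each with compact closure in a chart domain in $\Omega_0$ that $F$ maps into a bundle chart. On such a ball, $F$ and $x\mapsto Q_{F(x)}$ are Lipschitz. By (10), all Newton paths in $U$ have chart speed at most a constant $\nu=\nu(U)$.

**Lemma 7.** There is a constant $C_U$, depending only on $U$, with the following property. For every compact $K\subset U\cap W$ there is $r>0$ such that, if $\gamma$ and $\tilde\gamma$ are Newton paths on an interval of length at most $1$, $\gamma$ lies in $K$, and $|\tilde\gamma(s)-\gamma(s)|<r$ for some $s$, then

$$
|\tilde\gamma(t)-\gamma(t)|\le C_U|\tilde\gamma(s)-\gamma(s)| \tag{13}
$$

for all $t$ in the interval, before or after $s$.

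*Proof.* Let $x,x'$ be near $z\in U\cap W$, and put $\xi(s)=x+s(x'-x)$. Wherever $F\circ\xi$ is differentiable, (H1) gives
$$(F\circ\xi)'(s)=\lim_{s'\to s}F'(\xi(s'))(x'-x).$$
Integrating, we get $Q_{F(x)}(F(x')-F(x))=\bar A(x'-x)$, where $\bar A$ lies in the closed convex hull of the maps $Q_{F(x)}F'(\xi(s))$. As $x,x'\to z$, the distance from $\bar A$ to $\operatorname{conv}J(z)$ tends to zero. By the definition of $W$, on a neighbourhood of $z$,

$$
|Q_{F(x)}(F(x')-F(x))|\ge c_U|x'-x|. \tag{14}
$$

The constant $c_U>0$ depends only on $\beta$ and the norm equivalences on $U$. By compactness, there is $r_1>0$ such that $x'\in U$ and (14) holds whenever $x\in K$ and $|x'-x|\le r_1$.

Write $e=F\circ\gamma$, $\tilde e=F\circ\tilde\gamma$ and $w=Q_e(\tilde e-e)$. While the paths are within $r_1$ of each other, $w$ is Lipschitz. By (11), almost everywhere,
$$w'=(Q_e)'(\tilde e-e)+(Q_e-Q_{\tilde e})\tilde e'-\big(f(\tilde\gamma)-f(\gamma)\big).$$
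Together with (14), this gives
$$|w'|\le C|\tilde\gamma-\gamma|,\qquad c_U|\tilde\gamma-\gamma|\le|w|\le C|\tilde\gamma-\gamma|,$$
where $C$ depends only on $U$. Gronwall's inequality, in both time directions, yields (13) with some $C_U\ge1$, as long as the paths stay within $r_1$. For $r=r_1/(2C_U)$, continuity shows that they always do. ∎

**The Newton flow.** A Newton path starts at every $x\in W$: apply Lemma 3 to the runs from $x$ with $j^2$ steps of factor $1/j$, stopped on leaving $\Omega$. By Lemma 7, Newton paths in $W$ are unique in both time directions.

Let $\Phi_t(x)$, $0\le t<\omega(x)$, be the maximal Newton path in $W$ from $x$. If $\omega(x)<\infty$, then by (10) the path has a limit in $\Omega_0$. By maximality, this limit lies in $\Sigma$.

Cover a compact piece of a path by finitely many balls $U$ and apply (13). Paths with nearby starting points stay in a compact subset of $W$, so they exist at least as long as that piece. Consequently, the domain of $\Phi$ is open in $[0,\infty)\times W$, the map $\Phi$ is continuous, and each $\Phi_t$ is injective and locally bi-Lipschitz.

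By Lemma 4 and uniqueness, $x\in W$ is good if $\omega(x)=\infty$. Zeros are good, $\Sigma$ is a null set, and the set of good points is open by definition. It remains to show that $\{\omega<\infty\}$ is null. This set is empty if $n=1$, so let $n\ge2$.

**Almost every path avoids $\Sigma$.** We use Aizenman's occupation-time argument [19]. Fix $U$ and $\delta>0$. Let $Z$ be the set of $x\in W$ with $\delta\le\omega(x)\le1$ whose path, including its limit, lies in $U$.

For $0\le t\le1$, let $G_t$ be the open set of $x$ with $t<\omega(x)$ and $\Phi_s(x)\in U$ for all $s\le t$. Applying (13) backwards in time gives $|\det D\Phi_t|\ge C_U^{-n}$ almost everywhere on $G_t$. Here it matters that $C_U$ does not depend on the distance to $\Sigma$. Since $\Phi_t$ is injective, the area formula gives

$$
\int_{G_t}g(\Phi_t(x))\,dx\le C_U^n\int_{\mathbb R^n}g \tag{15}
$$

for every Borel function $g\ge0$.

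Let $\eta>0$. By Lemmas 5 and 6, we can cover $\Sigma\cap U$ by balls $B(z_i,r_i)$ with $r_i\le\nu\delta$ and $\sum r_i^{n-1}<\eta$. Put
$$g=\sum_i\frac{\nu}{r_i}\mathbf 1_{B(z_i,2r_i)},\qquad\text{so that}\qquad \int g\le c_n\nu\eta .$$
A path from $x\in Z$ converges to a point of some $B(z_i,r_i)$. It therefore spends its last $r_i/\nu$ units of time in $B(z_i,2r_i)$, and
$$\int_0^1\mathbf 1_{G_t}(x)\,g(\Phi_t(x))\,dt\ge1 .$$
By Tonelli's theorem and (15), the outer measure of $Z$ is at most $C_U^nc_n\nu\eta$. Thus $Z$ is null.

Finally, if $\omega(x)<\infty$, then $\Phi_q(x)$ belongs to such a set $Z$ for some rational $q$, some rational $\delta$, and one of the countably many balls $U$. Since $\Phi_q$ is locally bi-Lipschitz, preimages of null sets are null. Hence $\{\omega<\infty\}$ is null. ∎

## 7. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** For (a)⇒(b), apply Theorem B to $F-b$ on the countably many components of the sets $\{|F-b|<\Lambda\}$, $\Lambda\in\mathbb N$. The implication (b)⇒(c) is immediate.

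For (c)⇒(d), fix $z$. For all sufficiently small $r$,

$$
|A(x)^{-1}(F(x)-F(z))-(x-z)|\le\tfrac12|x-z|\qquad\text{on }\overline B(z,r). \tag{16}
$$

Let $|b-F(z)|<r/(2\beta)$. By (16), a full Newton step for $F-b$ maps $\overline B(z,r)$ into itself. By convexity, so does every damped step. By (c), the compact set $F(\overline B(z,r))$ therefore contains a dense subset of $B(F(z),r/(2\beta))$, and hence the whole ball. So $F$ is open.

For (d)⇒(a), note that (16) gives $|F(x)-F(z)|\ge|x-z|/(2\beta)$ near $z$. Thus the fibres of $F$ are discrete. By the Černavskii–Väisälä theorem [20], a continuous open map $\mathbb R^n\to\mathbb R^n$ with discrete fibres has local degree of the same sign at all points. At a point where $DF$ exists and is invertible, this degree is $\operatorname{sgn}\det DF$. So the determinants of the classical Jacobians are all nonnegative or all nonpositive. The same holds for their limits $A(x)$, which are invertible. This proves (a). ∎

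**Proof of Corollary D.** If $x_0$ is good and $j$ is large, the damped part of stage $j$ ends in a trap, since its duration is $j$ and its steps in $\Omega$ have length at most $\beta\Lambda2^{-j}$. For the enumeration, Theorem A(1) provides a stage whose damped part ends in a trap. By Lemma 1, such a stage cannot fail. So the algorithm reaches a stage that never ends.

In that stage, $\|N(x_k)\|$ eventually decreases geometrically. The bound on $R$ makes $(x_k)$ a Cauchy sequence. Since $A$ is locally bounded, the limit is a zero, and Lemma 1 gives the rate. ∎

## 8. Examples

**A problem on which descent tests fail.** Let
$$F(x)=\big(x_1-1,\;x_2+1+3\max\{x_1,0\}\big),$$
with $A(x)=I$ for $x_1\le0$ and $A(x)=DF(x)$ otherwise. Convex combinations of the inverses are lower triangular with unit diagonal. By Theorem A, every point is good.

However, $N(0)=(1,-1)$ and
$$|F(\alpha N(0))|^2=2+2\alpha+5\alpha^2>|F(0)|^2$$
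for every $\alpha>0$. Moreover, the contraction monitor in [1, Algorithm 2] equals $3/\sqrt2$ for every $\alpha$. So a residual line search rejects every step at $0$, and so does that algorithm for any acceptance threshold up to $2$.

**Complementarity problems.** Let $F(x)=\min\{x,G(x)\}$ componentwise, where $G:\mathbb R^n\to\mathbb R^n$ is $C^1$ and all principal minors of $G'(x)$ are positive. Take each row of $A(x)$ from $I$ or $G'(x)$, according to an active branch. Then $\det A(x)>0$, and (H2) holds on bounded sets. By Theorem B, the capped Newton-min method converges, for small $h$, from almost every point of any bounded sublevel component.

**"Almost every" cannot be improved to "every".** On $\mathbb C=\mathbb R^2$, let $F(z)=z^2/|z|+1$ and $F(0)=1$. Put $A=DF$ away from $0$, and $A(0)=\operatorname{diag}(1,2)$. Every $A(z)$ has singular values $1$ and $2$ and determinant $2$. Euler's identity gives (H1) at $0$, so Theorem B applies.

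The zeros are $\pm i$. On the real axis, $F$ is real and $A=\pm\operatorname{diag}(1,2)$, so all Newton steps stay on that axis. No damping reaches a zero from a real starting point. Hence regularity cannot be omitted from Theorem A, even for coherently oriented maps.

**The connection cannot be arbitrary.** On the trivial line bundle over the circle, take $F\equiv1$ and $Q_{(\theta,v)}(\dot\theta,\dot v)=\dot v+v\dot\theta$. Then $A\equiv1$. All hypotheses of Theorems A and B hold except that the connection is not metric, and $F$ has no zero.
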